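# Lagrangian Descriptors: An Almost Sure Detection Theorem for General Time Dependent Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of Lagrangian descriptors rests on the principle that the arc length of trajectories varies abruptly where nearby trajectories separate. We show that this principle can fail completely. There is a smooth, planar, incompressible flow whose arc length descriptor is constant on an open set containing a hyperbolic trajectory and its entire stable and unstable manifolds. We then prove that the principle holds for every bounded Lipschitz vector field, in any dimension $n\ge2$ and with arbitrary time dependence, after almost every member of a family of arbitrarily small volume preserving changes of coordinates. For all segments of initial conditions and all integration times, the oscillation of the descriptor is bounded above and below by powers of the separation of trajectories, up to factors polynomial in time. No hyperbolicity is assumed. It follows that the descriptor varies by an amount of order one within an exponentially small distance of every point of the stable and unstable manifolds of every saddle type hyperbolic trajectory, and that it has no singular features where trajectories do not separate exponentially. The results also cover descriptors built from the acceleration and its derivative.

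**Keywords:** Lagrangian descriptors, invariant manifolds, nonautonomous systems, prevalence.

## 1. Introduction

Transport in a dynamical system is organised by a few geometrical objects, chiefly hyperbolic trajectories and their stable and unstable manifolds. These objects are hard to locate when the time dependence is aperiodic, as it is in ocean and atmospheric flows. Jiménez Madrid and Mancho (2009) and Mendoza and Mancho (2010) proposed to find them from the arc length of trajectories, regarded as a function of the initial condition. Mancho et al. (2013) extended this to integrals of other positive quantities, called Lagrangian descriptors. They gave a heuristic argument that descriptors have singular features on invariant manifolds, and justified it analytically for the linear saddle.

Later analysis has concerned particular saddles. Lopesino et al. (2015) treated saddles of area preserving maps. Lopesino et al. (2017) treated four classes of planar saddles with a componentwise descriptor, which in the nonlinear cases is evaluated in local normal form or linearising coordinates. Naik et al. (2019) treated quadratic Hamiltonians. Ruiz-Herrera (2015, 2016) found flows in which the contour lines of the descriptor flatten across a stable manifold, and Balibrea-Iniesta et al. (2016) replied with computations in which its derivatives still mark the manifold. The dependence of descriptors on the observer has also been criticised (Hadjighasem et al., 2017). Their roughness is used as a chaos indicator (Daquin et al., 2022; Hillebrand et al., 2022), and Jiménez-López and García-Garrido (2026) analyse their time averages. We know of no earlier theorem that relates singular features to the dynamics, in both directions, for general time dependent flows.

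In this paper we prove such a theorem. It is an almost sure statement, in the spirit of the prevalence results of Sauer et al. (1991) and Hunt et al. (1992). From Kaloshin and Hunt (2007) we take the strategy of combining a product measure on perturbations with a discretisation and the Borel–Cantelli lemma. The use of small, rapid displacements to change lengths goes back to Nash (1954).

In Section 2 we define singular features, give a counterexample which shows that some flows must be excluded, and prove the main estimate. In Section 3 we apply it to hyperbolic and elliptic regions. Section 4 shows that, for the arc length, a time periodic change of coordinates is enough. Section 5 contains our conclusions, and three appendices supply technical estimates.

## 2. Lagrangian Descriptors: Definitions, a Counterexample, and the Main Estimate

Let $\phi_t$ be the flow map, from time $0$ to time $t$, of

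$$\dot x=v(x,t),\qquad x\in\mathbb R^n,\quad t\in\mathbb R,\quad n\ge2. \tag{1}$$

For an integer $j\ge1$ and $0<\gamma\le2$ we consider the descriptor

$$M(x,\tau)=\int_{-\tau}^{\tau}\big|\partial_t^j\phi_t(x)\big|^\gamma\,dt. \tag{2}$$

This includes the following descriptors of Mancho et al. (2013), who take an outer square root when $\gamma=2$.

| Descriptor | Quantity | $j$ | $\gamma$ |
|---|---|---|---|
| $M_1$ (arc length) | velocity | 1 | 1 |
| $M_2$ | acceleration | 2 | 1 |
| $M_3$ | velocity or acceleration | 1 or 2 | 1/2 or 2 |
| $M_4$ | derivative of the acceleration | 3 | 1 |

Throughout, $v$ is continuous, $|v|\le V$, and $v$ is $L$-Lipschitz in $x$. If $j\ge2$ we also assume that $v$ is $C^j$ in $(x,t)$ with bounded derivatives. If the trajectories of interest remain in a bounded region, these conditions are needed only near that region, since $v$ can be cut off.

**Singular Features.** For a line segment $S$ of initial conditions, put

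$$\operatorname{osc}_S M(\cdot,\tau)=\max_S M(\cdot,\tau)-\min_S M(\cdot,\tau),\qquad D_\tau(S)=\max_{|t|\le\tau}\operatorname{diam}\phi_t(S).$$

If $v$ is smooth and does not vanish, $M_1$ is smooth for each finite $\tau$. Moreover, its gradient becomes unbounded as $\tau\to\infty$ even at a linear centre (Ruiz-Herrera, 2016). We therefore define singular features by their scale.

We call $x$ a *singular point of rate* $\alpha>0$ if there are times $\tau_i\to\infty$ and segments $S_i\ni x$ of length at most $e^{-\alpha\tau_i}$ such that

$$\operatorname{osc}_{S_i}M(\cdot,\tau_i)\ge e^{-o(\tau_i)}.$$

We call $x$ a *separating point of rate* $\alpha$ if the same holds with $D_{\tau_i}(S_i)$ in place of the oscillation. In these terms, the heuristic argument asserts that singular points and separating points are the same.

### 2.1 A Saddle that the Arc Length Does Not See

**Proposition 1.** *There is a smooth, time periodic, divergence free vector field on $\mathbb R^2$, bounded with all its derivatives, for which $M_1(\cdot,\tau)\equiv2\tau$ on an open set containing a hyperbolic periodic trajectory and its entire stable and unstable manifolds.*

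*Proof.* Let $f$ be smooth on $[0,\infty)$ and constant near $0$, with $f(R)=R$ for $R\ge1/8$. Take

$$v=\nabla^\perp f\big(|x-x_c(t)|\big),\qquad x_c(t)=\tfrac14(\cos t,\sin t),\qquad \nabla^\perp=(-\partial_2,\partial_1).$$

Then $|v|=1$ wherever $|x-x_c(t)|\ge1/8$. In the frame rotating with unit angular velocity the flow is $\dot\xi=\nabla^\perp H$, where $H=f(|\xi-x_c(0)|)-|\xi|^2/2+1/32$. In polar coordinates $(R,\theta)$ about $x_c(0)$,

$$H=R-\tfrac12R^2-\tfrac14R\cos\theta\qquad(R\ge1/8).$$

The point $R=3/4$, $\theta=0$ is critical, with $H=9/32$ and Cartesian Hessian $\operatorname{diag}(-1,1/3)$. It is a saddle with exponents $\pm1/\sqrt3$. Its level set in $R\ge1/8$ consists of the two loops

$$R=1-\tfrac14\cos\theta\pm\sqrt{\big(1-\tfrac14\cos\theta\big)^2-\tfrac9{16}}.$$

These lie in $1/4\le R\le9/4$ and contain no other critical point. They therefore form the stable and unstable manifolds.

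On $R=1/8$ we have $H<5/32$. Hence the open set $\{R>1/8,\ H>5/32\}$ is invariant. It contains both loops, and all its trajectories have unit speed in the original frame. ∎

Here neither the contours nor the derivatives of $M_1$ carry any information. A general theorem must therefore exclude some flows, however singular features are defined.

### 2.2 Lagrangian Descriptors in Random Coordinates

**A General Construction.** Fix an integer $r\ge j+1$ and an amplitude $0<\eta\le1$. Let $\chi\in C_c^\infty((-3,3)^n)$ equal $1$ near $[-2,2]^n$. For $b\in\mathbb R^n$, the vector field

$$X_b^i(w)=\frac1{n-1}\sum_{l=1}^n\partial_l\big[\chi(w)(b_iw_l-b_lw_i)\big]$$

is divergence free, linear in $b$, and equal to $b$ on $[-2,2]^n$. Its time one map $\Psi_b$ preserves volume and is the identity off the support of $\chi$. If $|b|\le1$, then $\Psi_b(w)=w+b$ on $[-1,1]^n$.

We place small copies of $\Psi_b$ in disjoint boxes of space-time. For $m\ge1$ write $\sigma=2^{-m}$ and $\ell=6^{-n}\sigma^2$. For each $k\in\mathbb Z$, cut $(k+\sigma^2,k+2\sigma^2)$ into $6^n$ open intervals of length $\ell$. Assign one interval to each class of $\sigma\mathbb Z^n$ modulo $6\sigma\mathbb Z^n$.

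A *patch of level $m$* is a triple $p=(k,m,z)$ with $z\in\sigma\mathbb Z^n$. It has the cube $Q_p=z+(-3\sigma,3\sigma)^n$ and the interval $I_p=(t_p,t_p+\ell)$ assigned to the class of $z$. The boxes $Q_p\times I_p$ are pairwise disjoint.

To the patches we attach independent random vectors $a_p=\varsigma_p\omega_p$. Here $\omega_p$ is uniform on the unit sphere and, independently, $\varsigma_p$ is uniform on $\{-1,0,1\}$. Fix a nonzero $\rho\in C_c^\infty(0,1)$ with $0\le\rho\le1$. On $Q_p\times I_p$ define

$$h_t(x)=z+\sigma\,\Psi_{b(t)}\Big(\frac{x-z}{\sigma}\Big),\qquad b(t)=\eta\,\sigma^{2r}\rho\Big(\frac{t-t_p}{\ell}\Big)a_p, \tag{3}$$

and put $h_t(x)=x$ elsewhere.

Each $h_t$ is a volume preserving diffeomorphism, and is the identity at integer times. The $C^r$ norm of $h-\mathrm{id}$ on $\mathbb R^n\times\mathbb R$ is $O(\eta)$ (Appendix A). The law of $h$ does not depend on $v$. Define

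$$M^h(x,\tau)=\int_{-\tau}^{\tau}\big|\partial_t^j\,[h_t(\phi_t(x))]\big|^\gamma dt. \tag{4}$$

There are two ways to read (4). It is a descriptor of the *given* flow, with a slightly modified integrand. It is also the *unmodified* descriptor (2) of the nearby vector field

$$v^h=(\partial_th_t+Dh_t\,v)\circ h_t^{-1}.$$

This field has the same flow maps as $v$ at integer times, and is incompressible if $v$ is.

**The Main Estimate.** Parts of a segment may move apart at many different times. To measure this, let $T=\lfloor\tau\rfloor$ and define the *cumulative separation*

$$\Sigma_\tau(S)=\sup\sum_{i=1}^J\big[\operatorname{diam}\phi_{k_i}(S_i)-\operatorname{diam}\phi_{k_i}(S_{i-1})\big]. \tag{5}$$

The supremum is over $1\le J\le T$, integers $|k_i|\le T-1$, and closed segments $S_0\subset S_1\subset\dots\subset S_J\subset S$ with $S_0$ a single point. Taking $J=1$ and using Gronwall's inequality gives

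$$\Sigma_\tau(S)\ge\max_{|k|\le T-1}\operatorname{diam}\phi_k(S)\ge e^{-2L}D_\tau(S). \tag{6}$$

**Theorem 1.** *For every $v$ as above, the following holds with probability one. For each ball $\Omega\subset\mathbb R^n$ there is a random constant $c>0$ such that, for every $\tau\ge1$ and every segment $S\subset\Omega$,*

$$c\,\min\Big\{1,\frac{\Sigma_\tau(S)}{\tau}\Big\}^{4r+1}\ \le\ \operatorname{osc}_SM^h(\cdot,\tau)\ \le\ C\,\tau\,D_\tau(S)^{\min(\gamma,1)}. \tag{7}$$

*The upper bound holds for every realisation of $h$, including the identity, with a deterministic constant $C$.*

By (6), we may replace $\Sigma_\tau$ by $D_\tau$ on the left. Powers and polynomial factors preserve lower bounds of the form $e^{-o(\tau)}$, so the heuristic principle follows.

**Corollary 1.** *With probability one, for every $\alpha>0$, the singular points of $M^h$ of rate $\alpha$ are exactly the separating points of rate $\alpha$.*

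An outer square root does not change this conclusion. Indeed, $0\le M^h\le C\tau$ gives $c\,\tau^{-1/2}\operatorname{osc}M^h\le\operatorname{osc}\sqrt{M^h}\le(\operatorname{osc}M^h)^{1/2}$.

Separating points are defined by distances between trajectories, which time dependent rigid motions preserve. Two observers for whom our hypotheses hold thus find, almost surely, the same singular material points, although their values of the descriptor differ.

### 2.3 Analytical Justification

A stretched segment passes through many patches, and each patch changes the descriptor of some of its points independently. We use this to make near constancy on the segment so unlikely that a union bound over all segments succeeds.

From now on $c$ and $C$ denote positive constants independent of $\tau$, $m$ and $S$. Appendix A proves that, for every realisation of $h$,

$$|M^h(x,\tau)-M^h(y,\tau')|\le C\tau\max_{|t|\le\tau}|\phi_t(x)-\phi_t(y)|^{\min(\gamma,1)}+C|\tau-\tau'|. \tag{8}$$

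This gives the upper bound in (7). For the lower bound we use only levels $m\ge m_0$, where $m_0$ is chosen so that $4V\sigma\le1$. A trajectory then moves at most $2V\sigma^2\le\sigma/2$ between time $k$ and the end of $I_p$.

**The Effect of One Patch.** We say that $y$ *hits* $p=(k,m,z)$ if $|\phi_k(y)-z|_\infty\le\sigma/2$, and that it *misses* $p$ if $|\phi_k(y)-z|_\infty\ge4\sigma$.

If $y$ misses $p$, its trajectory avoids $Q_p\times I_p$, so $M^h(y,\tau)$ does not depend on $a_p$. If $y$ hits $p$, its trajectory stays in $z+[-\sigma,\sigma]^n$ during $I_p$, and there $h_t$ is a translation. When $I_p\subset[-\tau,\tau]$, the value $M^h(y,\tau)$ is then a term independent of $a_p$ plus $\Lambda(a_p)$, where

$$\Lambda(a)=\int_{I_p}\big|\partial_t^j\phi_t(y)+s(t)a\big|^\gamma dt,\qquad s(t)=\eta\,\sigma^{2r+1}\ell^{-j}\rho^{(j)}\Big(\frac{t-t_p}{\ell}\Big).$$

**Lemma 1.** *There are constants $\kappa>0$ and $q<1$ such that, whenever $y$ hits $p$,*

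$$\mathbb P\big(|\Lambda(a_p)-Z|\le\kappa\sigma^{4r}\big)\le q\qquad\text{for every }Z\in\mathbb R.$$

*Proof.* For a unit vector $\omega$ put $G(\omega)=\Lambda(\omega)+\Lambda(-\omega)-2\Lambda(0)$. Integrating inequality (15) of Appendix B over $I_p$ gives

$$G\le C_1W,\qquad \mathbb E\,G\ge c_1W,\qquad W=\int_{I_p}s^2\big(|\partial_t^j\phi_t(y)|+|s|\big)^{\gamma-2}dt.$$

Therefore $G\ge c_1W/2$ with probability at least $c_1/(2C_1)$.

Both $\partial_t^j\phi_t(y)$ and $s$ are uniformly bounded, and $\gamma\le2$. Hence

$$W\ge c\int_{I_p}s^2dt\ge c\,\sigma^{4r+2}\ell^{1-2j}\ge c\,\sigma^{4r}.$$

We may thus fix $\kappa>0$ such that

$$\mathbb P\big(G(\omega_p)\ge10\kappa\sigma^{4r}\big)\ge\frac{c_1}{2C_1}. \tag{9}$$

If $G(\omega)>4\kappa\sigma^{4r}$, the numbers $\Lambda(-\omega),\Lambda(0),\Lambda(\omega)$ cannot all lie within $\kappa\sigma^{4r}$ of $Z$. The sign $\varsigma_p$ selects each of them with probability $1/3$. So $q=1-c_1/(6C_1)$ works. ∎

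**The Effect of Many Patches.** A *test family of size $N$* consists of points $y_0,\dots,y_N$ and level $m$ patches $p_1,\dots,p_N$ with the following property. For each $i\ge1$, we have $I_{p_i}\subset[-T,T]$, the point $y_i$ hits $p_i$, and $y_0,\dots,y_{i-1}$ miss $p_i$. This definition involves only the original flow, so test families are not random.

**Lemma 2.** *If $S$ contains a test family of size $N$, then*

$$\mathbb P\big(\operatorname{osc}_SM^h(\cdot,\tau)\le\kappa\sigma^{4r}\big)\le q^N.$$

*Proof.* The patches $p_i$ are distinct, because $y_i$ hits $p_i$ and misses all later ones. Condition on the vectors of all other patches. The event

$$\mathcal E_i=\{|M^h(y_i,\tau)-M^h(y_0,\tau)|\le\kappa\sigma^{4r}\}$$

then depends only on $a_{p_1},\dots,a_{p_i}$, and $M^h(y_0,\tau)$ is fixed. By Lemma 1, the probability of $\mathcal E_i$ given $a_{p_1},\dots,a_{p_{i-1}}$ is at most $q$. Hence $\mathbb P(\bigcap_i\mathcal E_i)\le q^N$. ∎

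**Lemma 3.** *If $\Sigma_\tau(S)>10\sqrt n\,\sigma(N+T)$, then $S$ contains a test family of size $N$.*

*Proof.* Choose a chain in (5) whose sum exceeds this bound, and call its terms $\Delta_1,\dots,\Delta_J$. Let $y_0$ be the point $S_0$. We select further points in steps $i=1,\dots,J$.

At step $i$, put $\Gamma=\phi_{k_i}(S_{i-1})$ and $\Gamma'=\phi_{k_i}(S_i)$. The set $\Gamma'$ is connected and contains $\Gamma$. It also contains a point at distance at least $\Delta_i/2$ from $\Gamma$. Hence $\operatorname{dist}(\cdot,\Gamma)$ takes every value in $[0,\Delta_i/2]$ on $\Gamma'$. For each positive multiple of $5\sqrt n\,\sigma$ in this interval, select a point of $S_i$ whose image has that distance from $\Gamma$.

In the maximum norm, these images are at least $5\sigma$ from one another and from $\Gamma$. Give each selected point a patch $(k_i,m,z)$ that it hits. The other points of step $i$ miss this patch. So do the points of earlier steps, which all lie in $S_{i-1}$.

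We have obtained a test family, of size at least $\sum_i\Delta_i/(10\sqrt n\,\sigma)-J\ge N$. ∎

**All Segments and All Times.** We now complete the proof of Theorem 1. It is enough to treat one ball $\Omega$, since we can then use an increasing sequence of balls.

For integers $T\ge1$ and $m\ge m_0$, put $\varepsilon=2^{-A(T+m)}$, with an integer $A$ chosen below. A *grid pair* $(S',\tau')$ consists of a segment whose endpoints lie in $\varepsilon\mathbb Z^n$ within distance $\sqrt n$ of $\Omega$, and a time $\tau'\in\varepsilon\mathbb Z\cap[T,T+1)$. There are at most $C\varepsilon^{-(2n+1)}$ grid pairs.

Given $S\subset\Omega$ and $\tau\in[T,T+1)$, choose a grid pair with $|\tau-\tau'|\le\varepsilon$ and with endpoints within $\sqrt n\,\varepsilon$ of those of $S$. Match the points of $S$ and $S'$ by their affine parameter. Matched trajectories stay within $\varepsilon'=\sqrt n\,\varepsilon e^{L(T+1)}$ of each other for $|t|\le T+1$. Thus the cumulative separations differ by at most $4T\varepsilon'$. By (8), the oscillations differ by at most $CT(\varepsilon')^{\min(\gamma,1)}+C\varepsilon$. We can therefore fix $A$ so that, for all $T$ and $m$,

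$$|\Sigma_\tau(S)-\Sigma_{\tau'}(S')|\le\sigma,\qquad \big|\operatorname{osc}_SM^h(\cdot,\tau)-\operatorname{osc}_{S'}M^h(\cdot,\tau')\big|\le\tfrac12\kappa\sigma^{4r}. \tag{10}$$

Next fix an integer $B$ with $q^B2^{(2n+1)A}\le1/2$, and put $N=B(T+m)$. Let $\mathcal B_{T,m}$ be the event that some grid pair satisfies both

$$\Sigma_{\tau'}(S')>10\sqrt n\,\sigma(N+T)\quad\text{and}\quad\operatorname{osc}_{S'}M^h(\cdot,\tau')\le\kappa\sigma^{4r}.$$

Lemmas 2 and 3 give

$$\mathbb P(\mathcal B_{T,m})\le C\varepsilon^{-(2n+1)}q^N\le C\,2^{-(T+m)}.$$

This is summable over $T$ and $m$. By the Borel–Cantelli lemma, there is almost surely an $m_1\ge m_0$ such that no $\mathcal B_{T,m}$ with $m\ge m_1$ occurs, for any $T$.

Note that $N+T\le(2B+1)mT$, and put $B'=10\sqrt n(2B+1)+2$. By (10), for all $m\ge m_1$, $\tau\ge1$ and $S\subset\Omega$,

$$\Sigma_\tau(S)\ge B'mT\sigma\quad\Longrightarrow\quad\operatorname{osc}_SM^h(\cdot,\tau)\ge\tfrac12\kappa\sigma^{4r}. \tag{11}$$

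Let $\zeta=\min\{1,\Sigma_\tau(S)/\tau\}$, which we may assume is positive. Take the least $m\ge m_1$ with $B'm\sigma\le\zeta$, so that (11) applies. If $m=m_1$, then $\sigma^{4r}\ge2^{-4rm_1}\zeta^{4r+1}$. Otherwise minimality gives $\zeta<2B'm\sigma$, and

$$\zeta^{4r+1}\le(2B'm)^{4r+1}2^{-m}\sigma^{4r}\le C\sigma^{4r}.$$

In both cases the lower bound in (7) follows. ∎

## 3. Application to Hyperbolic and Elliptic Regions

In this section we also assume that $D_xv$ exists and is continuous, with a modulus of continuity in $x$ that is uniform in $(x,t)$.

### 3.1 Stable and Unstable Manifolds

Let $\Phi(t,s)$ be the evolution operator of (1) linearised along the trajectory of $x$. We call $x$ *forward unstable with rate* $\lambda>0$ if there are constants $K\ge1$ and $\mu<\lambda$, and nonzero projections $P(t)$ with $\Phi(t,s)P(s)=P(t)\Phi(t,s)$, such that

$$\|\Phi(s,t)P(t)\|\le Ke^{-\lambda(t-s)},\qquad\|\Phi(t,s)(I-P(s))\|\le Ke^{\mu(t-s)}\qquad(0\le s\le t). \tag{12}$$

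A unit vector $u$ is *transverse* if $P(0)u\ne0$.

Hyperbolic trajectories of saddle type, in the sense of exponential dichotomies, satisfy (12) with $\mu<0$. Allowing $\mu\ge0$ also admits unstable hyperbolic periodic orbits of steady flows, and trajectories in compact normally hyperbolic invariant manifolds that have an unstable direction.

The property passes to the whole stable manifold. By the roughness theorem, an exponential dichotomy on a half line persists under sufficiently small bounded perturbations of the coefficients, with the same ranks and an arbitrarily small loss in the rates (Coppel, 1978, Lecture 4). Condition (12) is such a dichotomy for $e^{-(\lambda+\mu)(t-s)/2}\Phi(t,s)$, and a finite initial time interval affects only $K$. Hence every trajectory asymptotic to one satisfying (12) is forward unstable with every positive rate below $\lambda$. For $\mu<0$, the transverse directions are those not tangent to the stable manifold.

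**Theorem 2.** *With probability one, for every forward unstable point $x$ with rate $\lambda$, every transverse direction $u$, and every $0<\alpha<\lambda$,*

$$\liminf_{\tau\to\infty}\ \operatorname{osc}_{[x,\;x+e^{-\alpha\tau}u]}M^h(\cdot,\tau)>0.$$

*The same holds for points satisfying (12) with time reversed, and hence on unstable manifolds.*

One null set serves for all points and all hyperbolic trajectories, of which there may be uncountably many. The theorem concerns the full integral over $[-\tau,\tau]$, yet it assumes nothing about the past of $x$. In particular, it applies at homoclinic tangencies.

The range of $\alpha$ is sharp, apart from its endpoint. Suppose that $\|\Phi(t,s)\|\le Ke^{\bar\lambda|t-s|}$ for all $s,t$, and that $\alpha>\bar\lambda$. Then the oscillation on these segments tends to zero exponentially (Appendix C). On the loops of Proposition 1, for example, the threshold is $\alpha=1/\sqrt3$.

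### 3.2 Analytical Justification

We show that $\Sigma_\tau$ grows linearly on the segments in Theorem 2. Fix $\beta$ with $\max(\mu,\alpha)<\beta<\lambda$. For $y$ on the line $x+\mathbb Ru$, write $d(t)=\phi_t(y)-\phi_t(x)$. Appendix C provides $\delta>0$ and $K_1\ge1$ such that, for every real $T\ge0$,

$$\max_{[0,T]}|d|\le\delta\quad\Longrightarrow\quad|d(t)|\le K_1e^{-\beta(T-t)}|d(T)|\quad(0\le t\le T). \tag{13}$$

Let $S^T=[x,y_T]$ be the longest segment from $x$ in the direction $u$ all of whose points satisfy $\max_{[0,T]}|d|\le\delta$. These segments shrink as $T$ increases. By maximality, the trajectory of $y_T$ reaches distance $\delta$ at some time in $[0,T]$. Thus (13) gives

$$|\phi_t(y)-\phi_t(x)|\le K_1\delta e^{-\beta(T-t)}\quad(y\in S^T,\ 0\le t\le T),\qquad|\phi_T(y_T)-\phi_T(x)|\ge\frac{\delta}{K_1}. \tag{14}$$

Choose an integer $l\ge1$ with $4K_1^2(1+L/\beta)e^{-\beta l}\le1$. For every $k\ge0$,

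$$\operatorname{diam}\phi_k(S^k)-\operatorname{diam}\phi_k(S^{k+l})\ge\frac\delta{K_1}-2K_1\delta e^{-\beta l}\ge\frac\delta{2K_1}.$$

By (14) at $t=0$, the segment $S^k$ lies in $S=[x,x+e^{-\alpha\tau}u]$ whenever

$$k\ge k_*=\frac{\alpha\tau+\log(K_1\delta)}{\beta}.$$

For large $\tau$ we have $k_*>0$. In (5) take $S_0=\{x\}$ and $S_i=S^{k_i}$, where $k_i=\lfloor\tau\rfloor-1-(i-1)l$, for as long as $k_i\ge k_*$. This chain has

$$J=(1-\alpha/\beta)\,\tau/l+O(1)$$

terms, with $J\le\lfloor\tau\rfloor$, and each term is at least $\delta/(2K_1)$. Hence $\liminf_{\tau\to\infty}\Sigma_\tau(S)/\tau>0$, and Theorem 1 gives the conclusion. Definition (5) is symmetric under time reversal, so the same argument applies to unstable manifolds. ∎

**Slowly Moving Trajectories.** For the forward arc length $M_1^+(x,\tau)=\int_0^\tau|\partial_t\phi_t(x)|\,dt$, the same estimates give a case in which no change of coordinates is needed.

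**Proposition 2.** *With the notation above, suppose that*

$$\limsup_{t\to\infty}|v(\phi_t(x),t)|<V_0:=\frac{\delta}{8K_1l}.$$

*Then, for all large $\tau$, the restriction of $M_1^+(\cdot,\tau)$ to $x+\mathbb Ru$ has a valley of depth at least $\delta/(2K_1)$ within distance $K_1\delta e^{-\beta\tau}$ of $x$.*

*Proof.* Subtract the speed of the trajectory of $x$ from that of $y_\tau$. The difference is at least $-L|d|$ on $[0,\tau-l]$, and at least $|\dot d|-2V_0$ on $[\tau-l,\tau]$. By (14),

$$M_1^+(y_\tau,\tau)-M_1^+(x,\tau)\ge\frac\delta{K_1}-\Big(1+\frac L\beta\Big)K_1\delta e^{-\beta l}-2V_0l\ge\frac\delta{2K_1}.$$

The same estimate holds in the direction $-u$. ∎

The hypothesis holds, for instance, on the whole stable manifold of a hyperbolic stagnation point of an aperiodic flow.

### 3.3 Elliptic Regions and Lyapunov Exponents

Suppose that $\|D\phi_t(y)\|\le Ce^{\bar\lambda|t|}$ for all $t$ and all $y$ near $x$, with $\bar\lambda\ge0$. Then $D_\tau(S)\le Ce^{\bar\lambda\tau}|S|$ for short segments through $x$. By (7), $x$ is not a singular point of any rate above $\bar\lambda$. Thus the rates of singular features are limited by the nearby finite time Lyapunov exponents.

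In a region described by action-angle variables, $D\phi_t$ grows at most linearly on compact sets. Such a region contains no singular points, however strong the shear. Both statements hold for $M$ itself and for every $M^h$.

## 4. Application to Time Periodic Flows

If $v$ is periodic, with period normalised to $1$, we would like $v^h$ to be periodic too. We achieve this by using one random vector $a_{m,z}$ for all the patches $(k,m,z)$, $k\in\mathbb Z$, independently for different $(m,z)$. Then $h$ has period $1$, and $v^h$ has the same Poincaré map as $v$. The following result holds whether or not $v$ is periodic.

**Theorem 3.** *Let $j=\gamma=1$, and let $h$ be this periodic random map. With probability one, for each ball $\Omega$ there is $c>0$ such that*

$$\operatorname{osc}_SM_1^h(\cdot,\tau)\ge c\,\Big(\frac{\min\{1,D_\tau(S)\}}{\tau^2}\Big)^{4r+1}$$

*for every $\tau\ge1$ and every segment $S\subset\Omega$. In particular, Corollary 1 holds for $M_1^h$.*

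*Proof.* A trajectory may now meet the same random vector several times. Put $T=\lfloor\tau\rfloor$. We adapt each step of Section 2.3.

*Repeated visits.* Suppose that $y$ hits $(k,m,z)$ with $|k|\le T-1$. Fix all vectors except $a=a_{m,z}$. Consider the second difference of $M_1^h(y,\tau)$ at $a=\omega,0,-\omega$. The visit at $k$ contributes $G(\omega)$, which satisfies (9). Other contributions come from the at most $2T+3$ patches $(k',m,z)$ with $|k'|\le T+1$.

For these, write $\Psi_b(w)=w+X_b(w)+E(b,w)$, where $|\partial_bE|\le C|b|$ and $|\partial_wE|\le C|b|^2$. The set of times that the original trajectory spends in the cube does not depend on $a$. If $E$ is omitted, the integrand is the norm of an affine function of $a$. It is then convex, and has a nonnegative second difference. Restoring $E$ changes the integral over one patch by at most

$$C\ell\,\sigma\Big(\frac{\sigma^{4r}}{\ell}+\frac{V\sigma^{4r}}{\sigma}\Big)\le C\sigma^{4r+1}.$$

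The total second difference is therefore at least $G(\omega)-CT\sigma^{4r+1}$. On the event in (9), this exceeds $4\kappa\sigma^{4r}$ provided that $T\sigma\le c_2$, for a suitable constant $c_2>0$. Under this restriction, Lemma 1 holds for the whole function $a\mapsto M_1^h(y,\tau)$.

*Test families.* Say that $y$ *avoids* $z$ if it misses $(k',m,z)$ for all $|k'|\le T+1$. Then $M_1^h(y,\tau)$ does not depend on $a_{m,z}$. In a test family we now require $y_0,\dots,y_{i-1}$ to avoid the centre of $p_i$. The proof of Lemma 2 then applies without change.

Choose $|k|\le T-1$ to maximise $\tilde D=\operatorname{diam}\phi_k(S)$. Since $\phi_k(S)$ is connected, the points of $S$ hit at least $\tilde D/(\sqrt n\,\sigma)$ patches $(k,m,z)$. Each point fails to avoid at most $8^n(2T+3)$ centres. Starting from any $y_0\in S$, we can therefore choose a test family of size $N$, one point at a time, whenever

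$$\tilde D>\sqrt n\,8^n(2T+3)N\sigma.$$

*Discretisation.* Repeat the grid argument with $\tilde D$ in place of $\Sigma_\tau$ and with this condition in place of that of Lemma 3. Use $N=B(T+m)$, and only pairs with $T\sigma\le c_2$. For these pairs we obtain (11) with the hypothesis $\tilde D\ge B'mT^2\sigma$. We may take $B'\ge1/c_2$.

Put $\zeta=\min\{1,\tilde D\}/\tau^2$, and take the least $m\ge m_1$ with $B'm\sigma\le\zeta$. Both the hypothesis and the restriction $T\sigma\le c_2$ then hold. As before, the oscillation is at least $c\,\zeta^{4r+1}$, and (6) completes the proof. ∎

## 5. Conclusions and Outlook

The heuristic principle behind Lagrangian descriptors is false for some smooth incompressible flows, but for every bounded Lipschitz flow it holds after almost every change of coordinates (3). The singular points of the descriptor are then exactly the points of exponential separation. The stable and unstable manifolds of every saddle type hyperbolic trajectory are marked, at each of their points and for all large integration times, by a variation of order one over an exponentially short distance.

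Since $r$ and $\eta$ are arbitrary, every smooth vector field with bounded derivatives can be approximated, in any uniform $C^k$ norm, by fields whose unmodified descriptors have these properties. The approximation preserves incompressibility. For the arc length and Corollary 1, it can also preserve time periodicity.

Apart from Proposition 2, our lower bounds do not certify the unmodified descriptor of a particular flow, and Proposition 1 shows that this cannot be done in general. The constant in (7) may be very small. We make no claim about the contrast of a numerical plot, or about the shape of contour lines. The curvature descriptor $M_5$ and the componentwise descriptor of Lopesino et al. (2017) are not covered. We also do not know whether time independent changes of coordinates suffice for steady flows.

## Appendix A. Regularity of the Change of Coordinates

In this appendix the constants are independent of $\eta$ and of the random vectors.

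The function $\Psi_b(w)-w$ is smooth, compactly supported in $w$, and zero at $b=0$. By (3), a derivative of $h-\mathrm{id}$ of order $i$ in $t$ and $i'$ in $x$ is therefore bounded on a level $m$ patch by

$$C\eta\,\sigma^{2r+1-2i-i'}\le C\eta\,2^{-m}\qquad(i+i'\le r).$$

The displacement belonging to each level is smooth, and the sum over levels converges in $C^r$. Hence $\|h-\mathrm{id}\|_{C^r}\le C\eta$. The Jacobian determinant is $1$, so the inverse function theorem gives the same bound for $h^{-1}$.

If $v$ has bounded derivatives up to order $r$, then both $\partial_th+(Dh-I)v$ and $v\circ h^{-1}-v$ are $O(\eta)$ in $C^{r-1}$. It follows that $\|v^h-v\|_{C^{r-1}}\le C\eta$.

Finally, $\partial_t^j[h_t(\phi_t(x))]=F^h(\phi_t(x),t)$, where $F^h=(\partial_t+v\cdot\nabla)^jh$. This expression involves derivatives of $h$ of orders $1$ to $j$, and derivatives of $v$ of order at most $j-1$. So $F^h$ is bounded and Lipschitz in $x$, uniformly in $h$. Thus $|F^h|^\gamma$ is bounded and Hölder continuous in $x$ with exponent $\min(\gamma,1)$. Integration gives (8).

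## Appendix B. Second Differences of the Integrand

For $\xi\in\mathbb R^n$, $s\in\mathbb R$ and a unit vector $\omega$, put

$$g(\omega)=|\xi+s\omega|^\gamma+|\xi-s\omega|^\gamma-2|\xi|^\gamma,\qquad\nu=s^2(|\xi|+|s|)^{\gamma-2},$$

with $\nu=0$ if $s=0$. We claim that there are positive constants $c_1,C_1$, depending only on $n$ and $\gamma$, such that

$$|g(\omega)|\le C_1\nu,\qquad\mathbb E\,g\ge c_1\nu, \tag{15}$$

where $\mathbb E$ is the average over the unit sphere.

By homogeneity and symmetry we may assume that $s>0$ and $|\xi|+s=1$. Then $\nu=s^2$. As $s\to0$, Taylor's formula gives, uniformly in $\xi$ and $\omega$,

$$g=O(s^2),\qquad\mathbb E\,g=\frac{\gamma(\gamma+n-2)}{n}\,|\xi|^{\gamma-2}s^2+O(s^4).$$

Since $n\ge2$, this proves (15) for $s\le s_0$, with some $s_0>0$.

For $s_0\le s\le1$ we have $|g|\le2$. The distributional Laplacian of $|\xi|^\gamma$ is the positive, locally integrable function $\gamma(\gamma+n-2)|\xi|^{\gamma-2}$. Its spherical means therefore strictly exceed its value at the centre, so $\mathbb E\,g>0$. Continuity and compactness give a positive lower bound, which proves (15).

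## Appendix C. Growth of Transverse Displacements

We prove (13) by the usual Lyapunov–Perron estimates. While $|d|\le\delta$,

$$\dot d=D_xv(\phi_t(x),t)\,d+\mathcal R(t),\qquad|\mathcal R|\le\vartheta|d|,$$

where $\vartheta\to0$ as $\delta\to0$. Variation of constants gives

$$P(t)d(t)=\Phi(t,T)P(T)d(T)-\int_t^T\Phi(t,s)P(s)\mathcal R(s)\,ds,$$

$$(I-P(t))d(t)=\Phi(t,0)(I-P(0))d(0)+\int_0^t\Phi(t,s)(I-P(s))\mathcal R(s)\,ds.$$

Put $Y=\max_{[0,T]}e^{-\beta t}|d(t)|$ and $Y_T=e^{-\beta T}|d(T)|$. By (12),

$$e^{-\beta t}|P(t)d(t)|\le KY_T+\frac{K\vartheta Y}{\lambda-\beta},\qquad e^{-\beta t}|(I-P(t))d(t)|\le K|(I-P(0))d(0)|+\frac{K\vartheta Y}{\beta-\mu}.$$

The vector $d(0)$ is parallel to $u$. Hence $|(I-P(0))d(0)|=\Theta\,|P(0)d(0)|$, where $\Theta=|(I-P(0))u|/|P(0)u|$. We bound $|P(0)d(0)|$ by the first inequality at $t=0$, and then add the two inequalities:

$$Y\le(1+K\Theta)\Big(KY_T+\frac{K\vartheta Y}{\lambda-\beta}\Big)+\frac{K\vartheta Y}{\beta-\mu}.$$

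Choose $\delta$ so small that the coefficient of $Y$ on the right is at most $1/2$. This gives (13) with $K_1=2K(1+K\Theta)$.

For the sharpness statement, suppose that $\|\Phi(t,s)\|\le Ke^{\bar\lambda|t-s|}$ for all $s,t$. Given $\alpha>\bar\lambda$, choose $\delta$ with $\bar\lambda+K\vartheta<\alpha$. Gronwall's inequality gives

$$|d(t)|\le Ke^{(\bar\lambda+K\vartheta)|t|}|d(0)|$$

for as long as $|d|\le\delta$. If $|d(0)|\le e^{-\alpha\tau}$ and $\tau$ is large, this bound stays below $\delta$ throughout $[-\tau,\tau]$. Hence $D_\tau$ is exponentially small on these segments, and by (7) so is the oscillation.
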